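\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\bl}{\operatorname{BL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ar}{\mathcal A}
\newcommand{\crit}{\mathcal C}
\newcommand{\tup}{\mathbf p}
\newcommand{\dd}{\mathbf d}
\newcommand{\capa}{\mathbf{cap}}
\newcommand{\ui}{{\underline{i}}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\g}{\mathfrak g}

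\begin{document}
\title{The algebraic degree of the Brascamp-Lieb constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chindris and Derksen proved that, for rational exponents $\tup$, the Brascamp-Lieb (BL) constant satisfies a polynomial relation $P(V,\bl(V,\tup))=0$. We find the least degree of $P$ in its last variable whenever stable data exist. It equals $2N\delta$, where $N$ is the least common denominator of $\tup$, and $\delta$ is a signed Euler characteristic that does not depend on $\tup$. For all rational exponents we give a sharp bound in terms of $N$ and the dimensions. For all real exponents we show that the constant is a product of real powers of functions that are semi-algebraic in $(V,\tup)$ jointly. The results hold for every bipartite quiver.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\Q$ be a bipartite quiver with sources $\underline 1,\dots,\underline k$, sinks $1,\dots,m$, and a finite set $\ar_{ij}$ of arrows from $\ui$ to $j$. Fix positive dimensions $\dd=(d_1,\dots,d_k,n_1,\dots,n_m)$, put $D=\sum_i d_i$, and set
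\[
\Pi=\Big\{\tup\in\RR^m_{>0}\ \Big|\ \sum_j p_jn_j=D\Big\},\qquad
R=\prod_{i,j}\prod_{a\in\ar_{ij}}\CC^{n_j\times d_i}.
\]
Write $R_\RR$ for the real points of $R$. The \emph{capacity} \cite{CD19} of a datum $(V,\tup)\in R_\RR\times\Pi$ is
\begin{equation}\label{eq:cap}
\capa_\Q(V,\tup)=\inf_{Y}\frac{\prod_{i}\det\big(\sum_j p_j\sum_{a\in\ar_{ij}}V_a^\top Y_jV_a\big)}{\prod_{j}\det(Y_j)^{p_j}},
\end{equation}
where each $Y_j$ runs over the real positive definite $n_j\times n_j$ matrices. The datum is \emph{feasible} if its capacity is positive. In that case its \emph{BL constant} is $\bl_\Q(V,\tup)=\capa_\Q(V,\tup)^{-1/2}$, and a tuple $Y$ attaining the infimum is an \emph{extremizer}. The classical constants of \cite{BCCT08} come from the quiver with one source and one arrow to each sink.

The classical constant is continuous in $V$ but need not be differentiable \cite{BBCF17}, and for every $\Q$ the capacity is locally H\"older continuous on feasible data \cite{BGT25}. Chindris and Derksen \cite[Theorem 1]{CD26} showed that $\capa_\Q(-,\tup)$ is semi-algebraic for each fixed rational $\tup$. They deduced by a dimension count that $P(V,\capa_\Q(V,\tup))=0$ for some polynomial $P\ne0$, with no estimate for its degree. Degrees have been studied in two special settings. For matrix scaling, Rowland and Wu \cite{RW24} conjectured an equation of binomial degree for the entries of the Sinkhorn limit; see \cite{Fan25,CS26} for the subsequent proofs of the degree bound and of the equation. For $k=m=1$, Drton, Grosdos and McCormack \cite{DGM24} found families with a rational extremizer, and counted complex critical points in small cases by computer.

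In this paper we determine the degree of $P$, and we extend the theorem of \cite{CD26} to real and varying exponents. Call $V\in R$ \emph{stable} (for $\tup$) if
\[
\sum_i\dim E'_\ui<\sum_jp_j\dim E'_j
\]
for every proper non-zero complex subrepresentation $E'$ of $V$. This is the quiver version, over $\CC$, of the simple data of \cite{BCCT08}. Call $\tup$ \emph{stable} if some $V$, and hence a generic $V$, is stable for it. Put
\[
\alpha=\sum_i\binom{d_i+1}2-1,\qquad \beta=\sum_j\binom{n_j+1}2-1 .
\]
We regard $\PP^\alpha$ and $\PP^\beta$ as the spaces of tuples, up to a common scalar, of complex symmetric matrices $X_i$ of size $d_i$ and $S_j$ of size $n_j$, respectively. Define
\begin{align*}
U_V&=\Big\{[S_j]\in\PP^\beta\ \Big|\ \prod_j\det S_j\cdot\prod_i\det\Big(\sum_j\sum_{a\in\ar_{ij}}V_a^\top S_jV_a\Big)\ne0\Big\},\\
U'_V&=\Big\{[X_i]\in\PP^\alpha\ \Big|\ \prod_i\det X_i\cdot\prod_j\det\Big(\sum_i\sum_{a\in\ar_{ij}}V_aX_iV_a^\top\Big)\ne0\Big\}.
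\end{align*}
Their topological Euler characteristics are constant for generic $V$. For such $V$ we set
\[
\delta=\delta(\Q,\dd):=(-1)^\beta\chi(U_V).
\]

\begin{theorem}\label{thm:main}
For rational $\tup\in\Pi$, let $N$ denote the least common denominator of the $p_j$.
\begin{enumerate}
\item The set $\mathcal F\subseteq R_\RR\times\Pi$ of feasible data is semi-algebraic, and there are semi-algebraic functions $F_1,\dots,F_m:\mathcal F\to\RR_{>0}$ such that
\[
\capa_\Q(V,\tup)=\prod_{j=1}^mF_j(V,\tup)^{p_j}\qquad\text{for all }(V,\tup)\in\mathcal F.
\]
\item If $\tup$ is rational, there is a non-zero $P\in\ZZ[V,t]$ with $\deg_tP\le\binom{\alpha+\beta}{\alpha}$ such that $P(V,\capa_\Q(V,\tup)^N)=0$ whenever $(V,\tup)$ is feasible.
\item If $\tup$ is stable, rational or not, then $\delta=(-1)^\alpha\chi(U'_V)$ for generic $V$. The map sending a stable $V\in R_\RR$ to its extremizer, which is unique up to a scalar, has degree exactly $\delta$.
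\item If $\tup$ is stable and rational, then the functions
\[
\capa_\Q(-,\tup)^N,\qquad \capa_\Q(-,\tup),\qquad \bl_\Q(-,\tup)
\]
have degrees exactly $\delta$, $N\delta$ and $2N\delta$, respectively.
\end{enumerate}
\end{theorem}

Fixing a rational $\tup$ in (1) gives \cite[Theorem 1]{CD26}. Part (4) gives the smallest possible degree of the polynomial in that theorem. For instance, $\delta=\binom{m-1}2$ for $m$ linear forms on $\RR^2$, and $\delta=\binom{m+1}5$ for $m$ linear forms on $\RR^3$ (Example \ref{ex:classical}). The bound in (2) is attained for all $k$ and $m$ (Example \ref{ex:thin}). For rational $\tup$ that is not stable we prove only this bound, not the exact degree.

Part (1) is Theorem \ref{thm:product}. Its proof follows the strategy of \cite{CD26}, which combines Jordan--H\"older filtrations with definable choice. The other parts rest on two facts about the complex critical points of the quotient in \eqref{eq:cap}. First, there are exactly $\delta$ of them (Theorem \ref{thm:count}). Second, all of them lie in the Zariski closure of the set of real extremizers (Theorem \ref{thm:dense}), so none can be left out of $P$.

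Counting critical points by an Euler characteristic is a familiar method \cite{CHKS06,Huh13}, and Kaveh \cite{Kav04} used Morse theory for this purpose on group orbits. Those results assume a normal crossing divisor, a very affine variety with generic exponents, or a generic linear function. We cannot make these assumptions here, so we have to rule out critical points at infinity directly.

\medskip
\noindent\textbf{Terminology.} \emph{Generic} means outside a proper algebraic subset. Let $F$ be a semi-algebraic map on a subset of $R_\RR$ with non-empty interior. Its \emph{degree} is the number of points of the complex Zariski closure of its graph that lie over a generic $V\in R$. For real-valued $F$, this is the least $t$-degree of a non-zero polynomial $P(V,t)$ with $P(V,F(V))\equiv0$. Indeed, the components of the closure that dominate $R$ form a hypersurface, and some non-zero polynomial in $V$ alone vanishes on the others.

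\section{Computing the capacity for real exponents}

\subsection{Moment maps}
Let $E=\bigoplus_xE_x$, where $x$ runs over the vertices, $E_\ui=\CC^{d_i}$ and $E_j=\CC^{n_j}$. We view $G=\prod_x\GL(E_x)$ and its Lie algebra $\g$ as block diagonal matrices on $E$, and each $V_a$ as an endomorphism of $E$. Let $\theta\in\g$ be the scalar $\theta_\ui=-1$ on $E_\ui$ and the scalar $\theta_j=p_j$ on $E_j$. For a graded subspace $E'$, put $\theta(E')=\sum_x\theta_x\dim E'_x$. Thus $\theta(E)=0$.

By a \emph{pair} we mean a representation $u=(V,W)$ of the double quiver: $V\in R$, and $W_a:E_j\to E_\ui$ for $a\in\ar_{ij}$. The group $G$ acts on pairs by conjugation. A pair is \emph{simple} if it has no proper non-zero subrepresentation, and \emph{stable} if $\theta(E')>0$ for all such subrepresentations $E'$. A real pair is \emph{$\RR$-stable} if this inequality holds for the real ones. We identify $V$ with $(V,0)$. Define
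\[
\mu(V,W)=\sum_a[V_a,W_a],\qquad \nu(V,W)=\sum_a\big([V_a,V_a^*]+[W_a,W_a^*]\big).
\]
If $\mu(V,W)=\theta$, then taking traces gives $\theta(E')=0$ for every subrepresentation $E'$ of $(V,W)$. Hence
\begin{equation}\label{eq:simple}
V\text{ stable and }\mu(V,W)=\theta\quad\Longrightarrow\quad(V,W)\text{ simple}.
\end{equation}

For a real pair $u$ and $g\in G(\RR)$, let
\[
\Psi_u(g)=\|g\cdot u\|^2-\sum_x\theta_x\log\big(\det(g_x)^2\big),
\]
where $\|\cdot\|$ is the Frobenius norm. The following lemma is King's form of the Kempf--Ness theorem \cite{Kin94}. We include the proof because we need it over $\RR$ and for real weights. It is valid for any dimension vector with $\theta(E)=0$.

\begin{lemma}\label{lem:KN}
Let $u$ be a real pair.
\begin{enumerate}
\item An element $g$ minimizes $\Psi_u$ if and only if $\nu(g\cdot u)=\theta$.
\item If $\Psi_u$ is bounded below, then $\theta(E')\ge0$ for all real subrepresentations $E'$ of $u$.
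\item If $u$ is $\RR$-stable, then $\Psi_u$ has a unique positive definite minimizer $g(u)$ of determinant one, and $g(u)$ depends continuously on $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\g$ be real symmetric, and put $v=g\cdot u$. Split $v$ into blocks $v_{\lambda\lambda'}$ mapping the $\lambda'$-eigenspace of $\xi$ to the $\lambda$-eigenspace. Up to an additive constant,
\[
\psi(t):=\Psi_u(e^{t\xi}g)=\sum_{\lambda,\lambda'}e^{2t(\lambda-\lambda')}\|v_{\lambda\lambda'}\|^2-2t\tr(\theta\xi).
\]
So $\psi$ is convex, $\psi'(0)=2\tr(\xi(\nu(v)-\theta))$, and $\psi''(0)=4\|[\xi,v]\|^2$. Since $\Psi_u$ is invariant under left multiplication by orthogonal matrices, the polar decomposition gives (1).

Let $E_{\le s}$ be the sum of the eigenspaces with $\lambda\le s$. The first sum in $\psi$ is bounded as $t\to+\infty$ if every $E_{\le s}$ is a subrepresentation of $v$, and it grows exponentially otherwise. Moreover, $-\tr(\theta\xi)=\int_\RR\theta(E_{\le s})\,ds$. Taking $g=I$ and $\xi$ the orthogonal projection with kernel $E'$ gives (2).

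If $u$ is $\RR$-stable, it follows that $\psi(t)\to+\infty$ as $t\to\pm\infty$ for every non-scalar $\xi$. In particular $[\xi,v]\neq0$, so $\psi$ is strictly convex. The set of traceless symmetric $\xi$ with $\Psi_u(e^\xi)\le\Psi_u(I)$ is closed, star-shaped and contains no ray from the origin, so it is compact. Thus a minimizer exists. It is unique and non-degenerate modulo scalars and orthogonal matrices, and continuity follows from the implicit function theorem.
\end{proof}

\subsection{Feasible data}
Let $V\in R_\RR$ and $g\in G(\RR)$. With $S=g^\top g$ and $M_i=\sum_j\sum_{a\in\ar_{ij}}V_a^\top S_jV_a$, we have
\[
\Psi_V(g)=\sum_i\big(\tr(S_\ui^{-1}M_i)+\log\det S_\ui\big)-\sum_jp_j\log\det S_j .
\]
The infimum of the $i$-th term over $S_\ui$ is $d_i+\log\det M_i$, possibly $-\infty$. When finite, it is attained only at $S_\ui=M_i$. Substituting $S_j=p_jY_j$ gives
\begin{equation}\label{eq:inf}
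\inf\Psi_V=D+\log\capa_\Q(V,\tup)-\sum_jp_jn_j\log p_j ,
\end{equation}
and under this substitution extremizers correspond to minimizers of $\Psi_V$. We also recover the transformation rule
\begin{equation}\label{eq:transf}
\capa_\Q(g\cdot V,\tup)=\prod_x|\det g_x|^{2\theta_x}\cdot\capa_\Q(V,\tup).
\end{equation}

Let $\mathcal Z$ be the set of triples $(V,\tup,g)\in R_\RR\times\Pi\times G(\RR)$ with the following property. For some decomposition $\dd=\dd^1+\dots+\dd^s$ into non-zero dimension vectors, $g\cdot V$ is block upper triangular, and its block diagonal part $V^0$ satisfies $\nu(V^0)=\theta$. There are finitely many decompositions, and $\theta$ is affine in $\tup$. So $\mathcal Z$ is semi-algebraic.

\begin{theorem}\label{thm:product}
The image of $\mathcal Z$ in $R_\RR\times\Pi$ is $\mathcal F$. For $(V,\tup,g)\in\mathcal Z$,
\begin{equation}\label{eq:product}
\capa_\Q(V,\tup)=\prod_j\Big(p_j^{n_j}\det(g_j)^{-2}\prod_i|\det g_\ui|^{2n_j/D}\Big)^{p_j}.
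\end{equation}
Consequently, Theorem \ref{thm:main}(1) holds.
\end{theorem}

\begin{proof}
Let $(V,\tup)$ be feasible. By \eqref{eq:inf} and Lemma \ref{lem:KN}(2), $\theta\geq0$ on the real subrepresentations of $V$. A maximal chain of real subrepresentations with $\theta=0$ therefore has $\RR$-stable factors. Choosing adapted bases and applying Lemma \ref{lem:KN} to each factor gives $g$ with $(V,\tup,g)\in\mathcal Z$.

Conversely, let $(V,\tup,g)\in\mathcal Z$ and $V'=g\cdot V$. Every element of $G(\RR)$ is a product $ob$, with $o$ orthogonal and $b$ upper triangular. If $b^0$ is the block diagonal part of $b$, then Lemma \ref{lem:KN}(1) gives
\[
\Psi_{V'}(ob)\ge\Psi_{V^0}(b^0)\ge\Psi_{V^0}(I)=\|V^0\|^2=D.
\]
Let $\xi$ be the scalar $\ell$ on the $\ell$-th block. It commutes with $V^0$, so $\tr(\theta\xi)=\tr(\nu(V^0)\xi)=0$. Hence $\Psi_{V'}(e^{t\xi})\to D$ as $t\to+\infty$. Now \eqref{eq:inf} gives $\capa_\Q(V',\tup)=\prod_jp_j^{p_jn_j}$, and \eqref{eq:transf} gives \eqref{eq:product}. In particular $(V,\tup)$ is feasible.

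Thus $\mathcal F$ is semi-algebraic. By definable choice \cite[Theorem 3.1]{Cos99}, the surjection $\mathcal Z\to\mathcal F$ has a semi-algebraic section. Inserting it into \eqref{eq:product} defines the functions $F_j$.
\end{proof}

\begin{remark}
Real powers cannot be avoided. By \eqref{eq:transf}, scaling the maps into the sink $j$ by $z>0$ multiplies the capacity by $z^{2p_jn_j}$. So, as in the example in \cite{CD26}, $\capa_\Q(-,\tup)$ is not semi-algebraic if some $p_j$ is irrational and feasible data exist.
\end{remark}

\section{Counting the complex critical points}
Throughout this section $\tup\in\Pi$ is stable, and it may be irrational.

\subsection{The critical variety}
Let $\Sigma$ be the set of symmetric matrices in $G$, and let $\PP\Sigma=\Sigma/\CC^*$. For $S\in\Sigma$ put $V^S_a=S^{-1}V_a^\top S$. The map $(V,S)\mapsto(V,V^S)$ is equivariant for the action $g\cdot(V,S)=(g\cdot V,g^{-\top}Sg^{-1})$, which is transitive on the factor $\Sigma$. Define
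\[
\crit=\{(V,[S])\in R\times\PP\Sigma\mid \mu(V,V^S)=\theta\text{ and }(V,V^S)\text{ is simple}\},
\]
and let $\crit_V$ be its fiber over $V$. Simplicity is an open condition, and by \eqref{eq:simple} it is automatic when $V$ is stable.

Let $\crit^+\subseteq\crit$ be the subset where $V$ is real and stable and $S$ can be chosen real positive definite. For real $V$ and $S=g^\top g$ with $g$ real, we have $\nu(g\cdot V)=g\,\mu(V,V^S)g^{-1}$. By Lemma \ref{lem:KN}, $\crit^+$ has exactly one point over each real stable $V$. At this point, $Y_j=S_j/p_j$ is the extremizer.

\begin{lemma}\label{lem:smooth}
The equation $\mu(V,V^S)=\theta$ defines $\crit$ as a smooth scheme of pure dimension $\dim R$. Hence $\crit_V$ is finite and reduced for generic $V$.
\end{lemma}

\begin{proof}
The expression $\mu(V,V^S)-\theta$ is a section of the vector bundle with fiber $\{\xi\in\g\mid \tr\xi=0,\ S\xi\text{ symmetric}\}$, which has rank $\dim\PP\Sigma$. We check that it vanishes transversally along $\crit$. By equivariance we may take $S=I$. For traceless symmetric $\xi$, the derivative of $\tr(\xi\mu(V,V^\top))$ in the direction $\dot V$ is $2\sum_a\tr(\dot V_a^\top[\xi,V_a])$. If this vanishes for all $\dot V$, then $\xi$ commutes with all $V_a$, hence with all $V_a^\top$. Schur's lemma gives $\xi=0$, as required. The last claim follows from generic smoothness.
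\end{proof}

The source components of $\mu(V,V^S)=\theta$ say that $S_\ui=\sum_{j,a}V_a^\top S_jV_a$. We use them to embed $U_V$ as a closed subvariety of $\PP\Sigma$. The sink components say that $p_jS_j^{-1}=\sum_{i,a}V_aS_\ui^{-1}V_a^\top$. They embed $U'_V$ in the same way, with $X_i=S_\ui^{-1}$. On $\PP\Sigma$, consider the closed one-form
\[
\omega=-\sum_x\theta_x\,d\log\det S_x .
\]
Its restriction to $U_V$ is the logarithmic differential of the quotient in \eqref{eq:cap}.

If $\xi\in\g$ is supported on the sinks, let $\xi^\sharp$ be the vector field on $U_V$ given by $\dot S_j=\xi_j^\top S_j+S_j\xi_j$. Then
\begin{equation}\label{eq:grad}
\omega(\xi^\sharp)=\sum_j\tr\Big(\dot S_j\Big(\sum_{i,a}V_aS_\ui^{-1}V_a^\top-p_jS_j^{-1}\Big)\Big)=2\tr\big(\xi(\mu(V,V^S)-\theta)\big).
\end{equation}
The two outer terms are also equal on $U'_V$, for $\xi$ supported on the sources and $\dot S_\ui=\xi_\ui^\top S_\ui+S_\ui\xi_\ui$. These vector fields span the tangent spaces. So for stable $V$, the scheme $\crit_V$ is the zero scheme of $\omega|_{U_V}$, and also that of $\omega|_{U'_V}$.

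\subsection{Critical points at infinity}
The proof of the next estimate adapts the principle that limits of isotropic varieties are isotropic; compare \cite[Chapter VIII]{KS90}. Put
\[
h(V,W)=\sum_a\tr(V_aW_a).
\]
This is the trace of the sink part of $\mu(V,W)$.

\begin{prop}\label{prop:estimate}
For generic $V\in R$ there is a constant $C$ such that
\[
\|V^S\|\le C\,\|\mu(V,V^S)\|\qquad\text{for all }S\in\Sigma.
\]
\end{prop}

\begin{proof}
Let $L$ be the Zariski closure of $\{(V,V^S)\mid V\in R,\ S\in\Sigma\}$. It is irreducible. Rescaling the sink blocks of $S$ shows that $L$ is invariant under $(V,W)\mapsto(V,cW)$. We claim that $W=0$ on every irreducible component $T$ of $L\cap\mu^{-1}(0)$ that dominates $R$. Granting this, for generic $V$ the linear map $\mu(V,-)$ has no zero on the compact set $\{W\mid (V,W)\in L,\ \|W\|=1\}$, and the estimate follows.

We have $T\ne L$, since $h(V,V^\top)>0$ for real $V\ne0$. Take the closure of $\{(V,V^S,[S])\}$ in $L\times\PP(\g)$, blow up the preimage of $T$, and normalize. This gives a normal variety $\widetilde L$, proper and surjective over $L$, with a prime divisor $\Delta$ that maps onto $T$. On $\widetilde L$ the entries of $V$ and $W$ are regular functions, and $[S]$ is represented by a matrix $S$ of rational functions.

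The local ring of $\widetilde L$ along $\Delta$ is a discrete valuation ring in which $2$ is a unit. Let $z$ be a uniformizer. Symmetric matrices over such a ring can be diagonalized by congruence, and we apply this to each block of $S$ after clearing denominators. Near a general point of $\Delta$, the units that occur have holomorphic square roots. So there we can write
\[
S=g^\top\operatorname{diag}(z^{r_1},z^{r_2},\dots)\,g ,
\]
with $r_\ell\in\ZZ$ and $g$ a holomorphic map to $G$. Extend $z$ to local coordinates $(z,y_1,y_2,\dots)$, and let $\partial$ be any of the fields $\partial/\partial y_\ell$. Then $\partial S=\xi^\top S+S\xi$, where $\xi=g^{-1}\partial g$ is holomorphic, \emph{including along $\Delta$}.

Off $\Delta$ we have $h=\sum_a\tr(V_aS^{-1}V_a^\top S)$, and differentiating gives
\[
\partial h=2\sum_a\tr(W_a\,\partial V_a)+2\tr\big(\xi\,\mu(V,W)\big).
\]
Every term is holomorphic, so the identity also holds on $\Delta$. There $\mu$ and $h$ vanish, and $\partial$ is tangent to $\Delta$. Hence the one-form $\sum_a\tr(W_a\,dV_a)$ restricts to zero on $\Delta$. The map $\Delta\to R$ is dominant, so it is a submersion at a general point. This forces $W=0$ on $\Delta$, and therefore on $T$.
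\end{proof}

\begin{corollary}\label{cor:PS}
Let $V$ be stable and satisfy the estimate of Proposition \ref{prop:estimate}. Then every sequence $[S^{(n)}]$ with $\mu(V,V^{S^{(n)}})\to\theta$ has a subsequence converging in $\PP\Sigma$.
\end{corollary}

\begin{proof}
The sequence $V^{S^{(n)}}$ is bounded. After rescaling and passing to a subsequence, $V^{S^{(n)}}\to W$ and $S^{(n)}\to S\ne0$. The pair $(V,W)$ is simple by \eqref{eq:simple}. In the limit, $SW_a=V_a^\top S$, and transposing gives $SV_a=W_a^\top S$. So $\ker S$ is a proper subrepresentation of $(V,W)$, and it must be zero.
\end{proof}

\begin{theorem}\label{thm:count}
For generic $V\in R$,
\[
|\crit_V|=(-1)^\beta\chi(U_V)=(-1)^\alpha\chi(U'_V)\le\binom{\alpha+\beta}\alpha .
\]
\end{theorem}

\begin{proof}
We prove this for every $V$ as in Corollary \ref{cor:PS} for which $\crit_V$ is finite and reduced. The zeros of $\omega|_{U_V}$ are then non-degenerate. We begin with the first equality.

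\medskip
\noindent\textbf{Case 1:} $\tup$ is rational. The open set $\Omega\subseteq\PP^\beta$ where all $S_j$ are invertible is a homogeneous space for $G'=\prod_j\GL(E_j)$. Give each tangent space of $\Omega$ the quotient norm induced by $\xi\mapsto\xi^\sharp$. An orbit map $G'\to\Omega$ is then a Riemannian submersion for a right-invariant metric on $G'$. So $\Omega$ is complete.

The function $f=\prod_x\det(S_x)^{-N\theta_x}$ on $U_V$ extends to a regular function on $\Omega$, whose zero set is $\Omega\setminus U_V$. Put $\phi=\log|f|$, so that $d\phi=N\operatorname{Re}\omega$. The critical points of $\phi$ are the points of $\crit_V$. Each is non-degenerate of index $\beta$, since $\phi$ is locally the real part of a holomorphic Morse function.

Add $d\phi^2$ to the metric on $U_V$. This makes $U_V$ complete, and it replaces $\|d\phi\|^2$ by $\|d\phi\|^2/(1+\|d\phi\|^2)$. By \eqref{eq:grad} and Corollary \ref{cor:PS}, every sequence along which $\|d\phi\|\to0$ has a subsequence converging in $U_V$. Thus $\phi$ satisfies the Palais--Smale condition on a complete manifold, and Morse theory applies \cite{Pal63}. For large $r$, the set $\{\phi\le r\}$ is obtained from $\{\phi\le-r\}$, up to homotopy, by attaching $|\crit_V|$ cells of dimension $\beta$.

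A regular function on a complex variety is a locally trivial fibration away from finitely many values \cite[Corollaire 5.1]{Ver76}. So for large $r$, the set $\{\phi\le r\}$ is homotopy equivalent to $U_V$. Also, $\{\phi\le-r\}$ is a bundle over a punctured disc whose fiber is a variety, so it has Euler characteristic zero. Therefore $\chi(U_V)=(-1)^\beta|\crit_V|$.

\medskip
\noindent\textbf{Case 2:} $\tup$ is arbitrary. The space $U_V$ does not depend on $\tup$, and $V$ remains stable for all $\tup'\in\Pi$ near $\tup$. Let $\omega'$ be the form attached to $\tup'$. By Corollary \ref{cor:PS}, as $\tup'\to\tup$ all zeros of $\omega'|_{U_V}$ enter any given neighborhood of $\crit_V$. By the implicit function theorem there are then exactly $|\crit_V|$ of them, all non-degenerate. Apply Case 1 to a rational $\tup'$ close to $\tup$.

\medskip
The same argument, with $\prod_i\GL(E_\ui)$ acting on $\PP^\alpha$, proves the formula for $U'_V$.

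For the inequality, take $([X_i],[S_j])\in\PP^\alpha\times\PP^\beta$, put $W_a=X_iV_a^\top S_j$, and impose the bilinear equations
\[
D\,\mu(V,W)=h(V,W)\,\theta .
\]
Consider the open set where $h\ne0$ and all $X_i$ and $S_j$ are invertible. The solutions in this set correspond bijectively to $\crit_V$: rescale $X$ so that $h=D$, and put $S_\ui=X_i^{-1}$. They are thus isolated points of a linear section of the Segre variety. By the refined B\'ezout theorem \cite[\S12.3]{Ful98}, their number is at most the degree $\binom{\alpha+\beta}\alpha$ of that variety.
\end{proof}

\subsection{Density of the extremizers}
The variety $\crit$ can be reducible (Example \ref{ex:thin}). To obtain lower bounds on degrees, we must show that each component contains real extremizers. We use the change of variables that relates two complex structures on a hyperk\"ahler quiver variety; see \cite{Nak94}.

\begin{lemma}\label{lem:rotate}
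Let $Z=A+\ii B$ with $A,B\in R_\RR$, and put $u=(A,B^\top)$. Then
\[
\mu(Z,Z^\top)=\theta,\ \ \nu(Z,Z^\top)=0\qquad\Longleftrightarrow\qquad\mu(u)=0,\ \ \nu(u)=\theta .
\]
When these equations hold, $(Z,Z^\top)$ is simple if and only if $u$ is stable.
\end{lemma}

\begin{proof}
The first claim follows by expanding the commutators:
\begin{equation}\label{eq:rotate}
\mu(Z,Z^\top)=\nu(u)+\ii\big(\mu(u)+\mu(u)^\top\big),\qquad
\nu(Z,Z^\top)=2\ii\big(\mu(u)^\top-\mu(u)\big).
\end{equation}
For the second, let $v$ be any pair, and let $\pi$ be the Hermitian projection onto a subrepresentation $E'$ of $v$. Then
\[
\tr(\pi\nu(v))=\|\pi v(1-\pi)\|^2\ge0,
\]
with equality exactly when $E'$ is also invariant under the adjoints of the maps in $v$. For $v=(Z,Z^\top)$, this shows that the subrepresentations are the graded subspaces invariant under all of $A_a,B_a,A_a^\top,B_a^\top$. For $v=u$, it shows that every subrepresentation has $\theta(E')\ge0$, with equality precisely for these same subspaces.
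\end{proof}

We also need a theorem of Bellamy and Schedler \cite[Theorem 1.2]{BS21}: for any quiver, dimension vector and integral stability parameter, the GIT quotient of the semi-stable locus of $\mu^{-1}(0)$ is irreducible if it is non-empty.

Let $\mathcal N$ be the set of stable pairs in $\mu^{-1}(0)$. It is unchanged if we replace $\theta$ by an integral weight that has the same sign as $\theta$ on each dimension vector $\mathbf e\le\dd$. Such a weight exists, because these are finitely many rational linear conditions. Stable pairs have only scalar endomorphisms, so $d\mu$ maps onto the traceless part of $\g$ along $\mathcal N$. Moreover, $\mathcal N$ is a principal $G/\CC^*$-bundle over an open subset of the GIT quotient. Hence $\mathcal N$ is a smooth irreducible variety, defined over $\RR$.

\begin{theorem}\label{thm:dense}
The set $\crit^+$ is Zariski dense in $\crit$.
\end{theorem}

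\begin{proof}
On a smooth variety defined over $\RR$, any real neighborhood of a real point is Zariski dense in the component through that point. Now $\crit$ is smooth and $\crit^+$ is open in $\crit(\RR)$. So it suffices to show that $\crit^+$ meets every connected component $\crit'$ of $\crit$. Since $G$ is connected, it preserves $\crit'$. In particular, $\crit'$ contains a point $(Z,[I])$.

Let $O=\{o\in G\mid o^\top o=I\}$. We claim that $\|o\cdot Z\|$ attains its minimum on $O$. Otherwise there is a sequence $o_n$ with $\|o_n\|\to\infty$, $o_n\cdot Z\to Z'$ and $o_n/\|o_n\|\to e\ne0$. In the limit,
\[
eZ_a=Z'_ae,\qquad eZ_a^\top=(Z'_a)^\top e,\qquad e^\top e=0 .
\]
Then $\ker e$ is a proper non-zero subrepresentation of the simple pair $(Z,Z^\top)$, a contradiction.

So we may assume that $Z$ has minimal norm in its $O$-orbit. By \eqref{eq:rotate}, the Hermitian matrix $\eta=\nu(Z,Z^\top)$ is skew-symmetric, so $e^{t\eta}\in O$. The derivative of $\|e^{t\eta}\cdot(Z,Z^\top)\|^2=2\|e^{t\eta}\cdot Z\|^2$ at $t=0$ is $2\|\eta\|^2$. Hence $\eta=0$. By Lemma \ref{lem:rotate}, $Z$ corresponds to a real point $u_0\in\mathcal N$ with $\nu(u_0)=\theta$.

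The pairs $(V,W)\in\mathcal N$ with $V$ stable form a Zariski open subset. It is non-empty, because it contains $(V,0)$ for each stable $V$. As $\mathcal N$ is smooth and irreducible, this subset meets every neighborhood of $u_0$ in the manifold $\mathcal N(\RR)$. We can therefore join $u_0$ within $\mathcal N(\RR)$ to a pair $(V,W)$ with $V$ stable, and then to $(V,0)$ by scaling $W$. Call this path $u_s$, $0\le s\le1$.

By Lemma \ref{lem:KN}, $g(u_s)\cdot u_s$ is a continuous path in $\mathcal N(\RR)\cap\nu^{-1}(\theta)$. It starts at $u_0$ and ends at a pair $(V',0)$ with $V'$ real and stable. Lemma \ref{lem:rotate} turns it into a path in $\crit$ from $(Z,[I])$ to $(V',[I])$, and this last point lies in $\crit^+$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Part (1) was proved in Theorem \ref{thm:product}. We now treat stable exponents, and then reduce part (2) to that case by adding arrows to $\Q$.

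\subsection{The degree for stable exponents}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
The map $(V,[S])\mapsto(V,[S_j/p_j])$ is injective on $\crit$, and it sends $\crit^+$ onto the graph of the extremizer. By Theorem \ref{thm:dense}, the closure of this graph is the closure of the image of $\crit$. The points added in taking the latter closure form a set of dimension less than $\dim R$, so they do not affect the generic fiber. Part (3) now follows from Theorem \ref{thm:count}.

Let $\tup$ be rational. The regular function
\[
c(V,[S])=\frac{\prod_i\det(S_\ui)^N}{\prod_j\det(S_j/p_j)^{Np_j}}
\]
on $\crit$ equals $\capa_\Q(V,\tup)^N$ on $\crit^+$. Feasible data that are not stable lie in a proper algebraic subset of $R$. So by Theorem \ref{thm:dense}, the degree of $\capa_\Q(-,\tup)^N$ is the number of distinct values of $c$ on a generic fiber $\crit_V$.

Over a small ball of generic $V$, the variety $\crit$ consists of $\delta$ disjoint holomorphic sections $[S(V)]$. Each of them is critical in the variables $S_j$, so along it
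\[
d\log c=2N\sum_a\tr\big(V_a^{S(V)}\,dV_a\big).
\]
Suppose that $c$ agrees identically on two sections $[S]$ and $[S']$. Then $V^S=V^{S'}$. Transposing shows that $S^{-1}S'$ commutes with every $V_a$. Since $V$ is stable, $S^{-1}S'$ is a scalar, so the sections coincide. Thus $c$ takes $\delta$ distinct values on a generic fiber, and $\capa_\Q(-,\tup)^N$ has degree $\delta$.

Next let $\gamma\in\{1,-\frac12\}$ and $M=N/|\gamma|$. Let $\Gamma\subseteq R\times\CC^*$ be the Zariski closure of the graph of $\capa_\Q(-,\tup)^\gamma$. Fix a vertex $x$, and let $\lambda(z)\in G$ multiply the first basis vector of $E_x$ by $z$. The points $(z,w)\in(\CC^*)^2$ for which $(V,t)\mapsto(\lambda(z)\cdot V,wt)$ preserves $\Gamma$ form an algebraic subgroup $H$. By \eqref{eq:transf}, $H$ contains $(-1,1)$. It also contains $(e^\tau,e^{2\gamma\theta_x\tau})$ for all real $\tau$, and hence for all complex $\tau$. Taking $\tau=\pi\sqrt{-1}$, we find that
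\[
\big(1,\exp(2\pi\ii\gamma\theta_x)\big)\in H.
\]
The numbers $\theta_x$ generate $\frac1N\ZZ$. So $\Gamma$ is invariant under multiplication of $t$ by all $M$-th roots of unity. The quotient map $(V,t)\mapsto(V,t^{N/\gamma})$ is finite, and it sends $\Gamma$ onto the closure of the graph of $\capa_\Q(-,\tup)^N$. Hence $\capa_\Q(-,\tup)^\gamma$ has degree $M\delta$.
\end{proof}

\begin{remark}\label{rem:integer}
A polynomial of least degree can be chosen with integer coefficients. Indeed, $\crit$ and $c$ are defined over $\QQ$. So there is a non-zero $q\in\ZZ[V]$ such that, where $q\neq0$, every $V$ is stable and $\crit\to R$ is finite \'etale. For large $r$, an integer multiple of
\[
q(V)^r\prod_{[S]\in\crit_V}\big(t-c(V,[S])\big)
\]
lies in $q\,\ZZ[V,t]$. It has degree $\delta$ in $t$, and it vanishes at $t=\capa_\Q(V,\tup)^N$ for all feasible data.
\end{remark}

\begin{example}\label{ex:thin}
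Let all $d_i=n_j=1$, and let each $\ar_{ij}$ be a singleton. This is the setting of matrix scaling, and every $\tup\in\Pi$ is stable. For generic $V$, the space $U_V$ is the complement of $k+m$ hyperplanes in general position in $\PP^{m-1}$. Hence
\[
\delta=\binom{k+m-2}{m-1}=\binom{\alpha+\beta}{\alpha},
\]
which is the number that appears in \cite{RW24}. So the bound in Theorem \ref{thm:main}(2) is attained.

For $k=m=2$ and $\tup=(1,1)$, the capacity of $V=(v_{ij})$ is $(|v_{11}v_{22}|+|v_{12}v_{21}|)^2$. The two critical values $(v_{11}v_{22}\pm v_{12}v_{21})^2$ come from different components of $\crit$. In agreement with Theorem \ref{thm:dense}, each is the capacity on an open subset of $R_\RR$.
\end{example}

\begin{example}\label{ex:classical}
Consider classical BL data with stable exponents. For $m$ linear forms on $\RR^2$, the space $U'_V$ consists of the unordered pairs of distinct points of $\PP^1$ that avoid $m$ given points. So
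\[
\delta=\frac{(2-m)(1-m)}2=\binom{m-1}2 .
\]

Now take $r$ maps of rank one and $s$ maps of rank two on $\RR^3$. Then $\alpha=5$, and $U'_V$ consists of the smooth plane conics that miss $r$ general points and are tangent to none of $s$ general lines. Let $\chi_{a,b}$ be the Euler characteristic of the set of smooth conics through $a$ general points and tangent to $b$ general lines. This set is empty for $a+b>5$, and $\chi_{a,b}=\chi_{b,a}$ by duality.
\begin{itemize}
\item If $a,b\le2$, choose a line through the $a$ points, and a point off it that lies on the $b$ lines. The homologies with this axis and center form a group $\CC^*$, which acts on the set without fixed points. So $\chi_{a,b}=0$.
\item The smooth conics through three points form a torus $(\CC^*)^2\subset\PP^2$, so $\chi_{3,0}=0$. In this plane, a fourth point imposes a general line, and a tangency imposes a smooth conic tangent to the three coordinate lines. So $\chi_{4,0}=\chi_{3,1}=-1$.
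\item The classical counts of conics give $\chi_{5,0}=1$, $\chi_{4,1}=2$ and $\chi_{3,2}=4$.
\end{itemize}
By inclusion--exclusion, $\delta=-\sum_{a,b}(-1)^{a+b}\binom ra\binom sb\chi_{a,b}$. That is, $\delta=\sigma(r,s)+\sigma(s,r)$, where
\[
\sigma(r,s)=\binom{r+1}5+2s\binom r4+s\binom r3+4\binom r3\binom s2 .
\]
For six linear forms on $\RR^3$ with all $p_j=\frac12$, we get $\delta=21$. So the BL constant has degree $84$.
\end{example}

\subsection{The bound for arbitrary rational exponents}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Form a quiver $\widetilde\Q$ by adding $d_in_j$ arrows from $\ui$ to $j$, for all $i$ and $j$. This does not change $\alpha$ or $\beta$. Write the representations of $\widetilde\Q$ as $(V;V')$, where $V'$ consists of the matrices on the new arrows. Suppose that these matrices span each $\CC^{n_j\times d_i}$. Then any subrepresentation that is non-zero at a source contains all the sink spaces, so $(V;V')$ is stable. Thus $\tup$ is stable for $\widetilde\Q$.

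By Remark \ref{rem:integer} and Theorem \ref{thm:count}, there is a non-zero $\widetilde P\in\ZZ[V,V',t]$, of degree at most $\binom{\alpha+\beta}\alpha$ in $t$, that vanishes on the graph of $\capa_{\widetilde\Q}(-,\tup)^N$ over the feasible data. Fix an integral $V'$ with $\widetilde P(-,V',-)\ne0$, and write
\[
\widetilde P(V,\varepsilon V',t)=\varepsilon^r\big(P(V,t)+\varepsilon P_1(V,t,\varepsilon)\big),\qquad 0\neq P\in\ZZ[V,t].
\]
For each $Y$, the quotient in \eqref{eq:cap} for $(V;\varepsilon V')$ decreases to the one for $V$ as $\varepsilon\downarrow0$. Exchanging the two infima gives
\[
\capa_{\widetilde\Q}((V;\varepsilon V'),\tup)\ \downarrow\ \capa_\Q(V,\tup).
\]
If $(V,\tup)$ is feasible, then so are all the data on the left. Dividing by $\varepsilon^r$ and letting $\varepsilon\to0$, we obtain $P(V,\capa_\Q(V,\tup)^N)=0$.
\end{proof}

The polynomial $P(V,-)$ may vanish identically at special $V$. The degree bounds nevertheless hold for every feasible datum.

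\begin{corollary}
Let $(V,\tup)$ be feasible, with $\tup$ rational and the entries of $V$ in a field $K\subseteq\RR$. Then $\capa_\Q(V,\tup)^N$ is algebraic over $K$ of degree at most $\binom{\alpha+\beta}\alpha$. If $\tup$ is stable, its degree is at most $\delta$.
\end{corollary}

\begin{proof}
Take $P$ from Theorem \ref{thm:main}(2) or Remark \ref{rem:integer}. Choose an integral $V'\in R$ such that $P(V+\varepsilon V',t)\in K[\varepsilon,t]$ is non-zero. The proof of Theorem \ref{thm:product} shows that a datum is feasible exactly when $\theta\ge0$ on its real subrepresentations, and this is an open condition. The capacity is continuous on feasible data \cite{BGT25}. So the coefficient of the lowest power of $\varepsilon$ is a non-zero element of $K[t]$ that vanishes at $\capa_\Q(V,\tup)^N$.
\end{proof}

\end{document}
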